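\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theo}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ip}[2]{\langle #1 | #2\rangle}
\newcommand{\op}[2]{| #1 \rangle\langle #2 |}

\title{Density of the Burau representation from a basis of half-twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

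\begin{document}

\begin{abstract}
Geer, Lauda, Patureau-Mirand, and Sussan realized the Burau representation and its dual in a non-semisimple TQFT at a fourth root of unity, and showed that the braid group has dense image in the corresponding projective unitary groups. We give an elementary proof of their theorem, valid in every signature. The main observation is that logarithms of $(n-1)^2$ explicit half-twists form a triangular basis of the skew-adjoint operators.
\end{abstract}

\maketitle

\section{Introduction}

In topological quantum computation, gates are produced by braiding quasiparticles. A model is universal when these gates approximate every unitary operator up to a phase. This leads to the problem of deciding when a braid group representation coming from a Topological Quantum Field Theory (TQFT) has dense image.

\subsection{Non-semisimple TQFT and the Burau representation}
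Geer, Lauda, Patureau-Mirand, and Sussan \cite{GLPS} studied this problem for unrolled quantum $\mathfrak{sl}_2$ at $q=i$. This algebra has a two-dimensional simple module $V_\alpha$ for each irrational real number $\alpha$, and the braid group $\Br_n$ acts on
\[
\cH_{n,k,\alpha}=\Hom(V_{n\alpha+k},V_\alpha^{\otimes n}).
\]
By an \emph{invariant form} we mean a non-degenerate Hermitian form, of any signature, that is preserved by $\Br_n$. The TQFT pairing used in \cite{GLPS} is such a form \cite[Proposition 5.8]{Herm}. The main theorem of \cite{GLPS} identifies the spaces with $k=\pm(n-3)$ as the Burau representation and its dual, and asserts that their projective images are dense.

\subsection{Earlier approaches to density}
The proof in \cite{GLPS} computes the braid action on fusion trees from $6j$-symbols. It obtains a maximal torus from Jucys--Murphy braids, and the whole Lie algebra from root spaces and a connected graph of paths. It then returns to the group through theorems on the exponential maps of non-compact simple groups.

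For definite forms, density goes back to Stoimenow and Yoshino \cite{SY}; see \cite{Sto} for an account of their method. Freedman, Larsen, and Wang \cite{FLW} treated principal roots of unity. Kuperberg \cite[Corollary 1.2]{Kup} proved density in any signature for the Jones representations, which include the Burau representation, for $n\geq4$ and unit parameters of infinite order. His proof is an induction on the irreducibility of the adjoint representation.

Closest to our argument is the computation of the Zariski closure of the Burau image by Doty and Giaquinto \cite{DG}. They extract one-parameter subgroups from the powers of the generators, and then determine the Lie algebra that their tangent vectors generate. Our first step is the unitary version of theirs. The use of a whole orbit of reflections is familiar from the density theorem of Carlson and Toledo \cite{CT}, who follow Deligne. More recently, Negami \cite{Neg} proved density for certain reflection gates in the definite case by assembling copies of $\SU(2)$.

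\subsection{Density from half-twists}
We prove the theorem of \cite{GLPS} in the following form, without using any result of that paper.

\begin{theo}
Let $n\geq2$, let $\alpha$ be an irrational real number, and put $s=iq^\alpha$. Each non-zero space $\cH_{n,k,\alpha}$ has an invariant form, and hence gives a homomorphism $\Br_n\to\PSU(\cH_{n,k,\alpha})$. For $k=n-3$ and $k=3-n$, it is projectively the Burau representation at $s$ and its dual, respectively (Proposition~\ref{prop:iso}). In these two cases the image is dense, for every invariant form (Theorem~\ref{thm:main}).
\end{theo}

The simplification is that no Lie algebra has to be generated. Consider the half-twists that exchange two strands by passing in front of, or behind, all the strands between them. There are $(n-1)^2$ of these, which is the dimension of the unitary group. The powers of each one are dense in a circle, and the directions of these circles are already a \emph{linear basis} of the skew-adjoint operators. One sees this by looking at a single corner entry of each matrix. The density argument uses no commutators, no irreducibility statement, and no values of the Hermitian form. In place of the theory of Lie groups it uses two textbook facts about matrices, the product formula for exponentials and the principal logarithm.

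To pass from the quantum group to the Burau representation we use the exterior algebra description of the $R$-matrix, due to Kauffman and Saleur \cite{KS}; see also \cite{RSW}. We verify it directly. This removes the need for fusion trees and $6j$-symbols.

\subsection{Organization}
Section~\ref{sec:burau} recalls the Burau representation and computes the eigenvectors of the half-twists. Section~\ref{sec:unrolled} fixes conventions for the unrolled quantum group. Section~\ref{sec:unitary} identifies the spaces $\cH_{n,k,\alpha}$ and proves density.

\section{The Burau representation}\label{sec:burau}

Let $\sigma_1,\dots,\sigma_{n-1}$ be the standard generators of $\Br_n$. Throughout, $s$ is a complex number of modulus one that is not a root of unity. The reduced Burau representation $B_{n,s}$ has a basis $u_1,\dots,u_{n-1}$ with
\begin{equation}\label{eq:burau}
\sigma_ju_{j-1}=u_{j-1}+u_j,\qquad
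\sigma_ju_j=-s^{-2}u_j,\qquad
\sigma_ju_{j+1}=u_{j+1}+s^{-2}u_j,
\end{equation}
and $\sigma_ju_l=u_l$ for $|j-l|>1$.

Hermitian forms are antilinear in the first variable, and $\op{x}{y}$ denotes the operator $v\mapsto\ip{y}{v}x$. A unitary operator on a non-degenerate Hermitian space $\cH$ has determinant of modulus one, so $\PSU(\cH)=\U(\cH)/\U(1)$.

\begin{lemma}[Squier \cite{Squier}]\label{lem:squier}
The representation $B_{n,s}$ has an invariant form, and its dual is $B_{n,\bar s}$.
\end{lemma}

\begin{proof}
Put $\ip{u_j}{u_j}=s+s^{-1}$ and $\ip{u_j}{u_{j\pm1}}=-s^{\mp1}$, with all other pairings zero. This form is Hermitian, and \eqref{eq:burau} reads $\sigma_jx=x-s^{-1}\ip{u_j}{x}u_j$. Hence
\[
\ip{\sigma_jx}{\sigma_jy}-\ip{x}{y}
=\bigl(\ip{u_j}{u_j}-s-s^{-1}\bigr)\ip{x}{u_j}\ip{u_j}{y}=0.
\]
The leading minors of the Gram matrix satisfy $D_m=(s+s^{-1})D_{m-1}-D_{m-2}$, so its determinant is $(s^n-s^{-n})/(s-s^{-1})\neq0$. The form identifies the dual representation with the complex conjugate representation, which is $B_{n,\bar s}$.
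\end{proof}

\begin{lemma}\label{lem:orbit}
For $1\leq a<b\leq n-1$, the $\Br_n$-orbit of $u_a$ contains
\[
x_{ab}=u_a+u_{a+1}+\dots+u_b
\qquad\text{and}\qquad
y_{ab}=u_a+s^2u_{a+1}+\dots+s^{2(b-a)}u_b .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:burau}, $\sigma_ju_{j-1}=u_{j-1}+u_j$ and $\sigma_j^{-1}u_{j-1}=u_{j-1}+s^2u_j$, while $\sigma_j$ fixes $u_l$ for $l<j-1$. Thus $x_{ab}=\sigma_b\cdots\sigma_{a+1}u_a$ and $y_{ab}=\sigma_b^{-1}\cdots\sigma_{a+1}^{-1}u_a$.
\end{proof}

The generators $\sigma_a$ and their conjugates by the braids in this proof are the half-twists of the introduction. They are the band generators of Birman, Ko, and Lee \cite{BKL}, taken on both sides of the intervening strands.

\section{Unrolled $\mathfrak{sl}_2$}\label{sec:unrolled}

Write $q^x=e^{\pi ix/2}$ and $[x]=(q^x-q^{-x})/(q-q^{-1})=\sin(\pi x/2)$. A \emph{weight module} for the unrolled quantum group at $q=i$ is a finite-dimensional complex vector space with operators $E,F,H$, where $H$ is diagonalizable, $K=q^H$, and
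\[
[H,E]=2E,\qquad [H,F]=-2F,\qquad [E,F]=\frac{K-K^{-1}}{q-q^{-1}},\qquad E^2=F^2=0.
\]
Tensor products are formed using
\[
\Delta(E)=1\otimes E+E\otimes K,\qquad
\Delta(F)=K^{-1}\otimes F+F\otimes1,\qquad
\Delta(H)=H\otimes1+1\otimes H.
\]
The category of weight modules has the braiding
\[
c=\tau\circ q^{H\otimes H/2}\bigl(1+(q-q^{-1})E\otimes F\bigr),
\]
where $\tau$ exchanges the factors \cite[Section 2]{Herm}. The module $V_\beta$ has a basis $v_0,v_1$ of weights $\beta+1,\beta-1$, with
\[
Fv_0=v_1,\qquad Ev_1=[1-\beta]v_0,\qquad Ev_0=Fv_1=0.
\]

\begin{lemma}\label{lem:lowest}
If $\beta$ is irrational and $M$ is a weight module, then $\phi\mapsto\phi(v_1)$ identifies $\Hom(V_\beta,M)$ with the space of vectors $y\in M$ of weight $\beta-1$ such that $Fy=0$.
\end{lemma}

\begin{proof}
Since $[1-\beta]\neq0$, the value $\phi(v_1)=y$ forces $\phi(v_0)=Ey/[1-\beta]$. These values define a module map because $E^2y=0$ and $FEy=-[E,F]y=[1-\beta]y$.
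\end{proof}

Now fix an irrational real number $\alpha$, and put $s=iq^\alpha=q^{\alpha+1}$ and $\kappa=q^{(\alpha+1)^2/2}$. Both have modulus one, and $s$ is not a root of unity. On $V_\alpha$ we have $Kv_0=sv_0$, $Kv_1=-sv_1$, and $(q-q^{-1})Ev_1=(s-s^{-1})v_0$. So $\kappa^{-1}c$ acts on $V_\alpha\otimes V_\alpha$ by
\begin{equation}\label{eq:braiding}
\begin{aligned}
v_0\otimes v_0&\mapsto v_0\otimes v_0,&\qquad
v_1\otimes v_0&\mapsto(1-s^{-2})\,v_1\otimes v_0+s^{-1}v_0\otimes v_1,\\
v_1\otimes v_1&\mapsto-s^{-2}v_1\otimes v_1,&
v_0\otimes v_1&\mapsto s^{-1}v_1\otimes v_0 .
\end{aligned}
\end{equation}
The generator $\sigma_j$ acts on $V_\alpha^{\otimes n}$ by $c$ in positions $j,j+1$, and on $\cH_{n,k,\alpha}$ by composition.

\section{Unitary representations of the braid group}\label{sec:unitary}

We first identify the morphism spaces. The identifications are stated in \cite{GLPS}, and the proof below follows the idea of \cite{KS}.

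\begin{proposition}\label{prop:iso}
The space $\cH_{n,k,\alpha}$ is zero unless $k=n-1-2r$ with $0\leq r\leq n-1$. In that case, after the generators are divided by $\kappa$, there is an isomorphism of representations
\[
\cH_{n,n-1-2r,\alpha}\cong\Lambda^rB_{n,s}.
\]
In particular, each of these spaces has an invariant form. Up to multiplying the generators by a common phase, $\cH_{n,n-3,\alpha}\cong B_{n,s}$ and $\cH_{n,3-n,\alpha}\cong B_{n,s}^*\cong B_{n,\bar s}$.
\end{proposition}

\begin{proof}
Let $W$ have basis $w_1,\dots,w_n$, and set
\[
f=\sum_{j=1}^ns^{1-j}w_j,\qquad u_j=s^{-j}(w_j-sw_{j+1})\quad(1\leq j\leq n-1).
\]
The $u_j$ are a basis of the kernel $B$ of the functional $w_j\mapsto s^{-j}$. This functional takes the value $s^{-1}(1-s^{-2n})/(1-s^{-2})\neq0$ on $f$, so $W=\C f\oplus B$. Define $T_j\in\GL(W)$ by
\begin{align*}
T_jw_j&=(1-s^{-2})w_j+s^{-1}w_{j+1}=w_j-s^{j-2}u_j,\\
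T_jw_{j+1}&=s^{-1}w_j=w_{j+1}+s^{j-1}u_j,
\end{align*}
with the other $w_l$ fixed. The right-hand expressions show that $T_j$ fixes $f$ and acts on $B$ by \eqref{eq:burau}.

Identify $V_\alpha^{\otimes n}$ with the exterior algebra $\Lambda W$ by sending the basis tensor with $v_1$ exactly in positions $j_1<\dots<j_d$ to $w_{j_1}\wedge\dots\wedge w_{j_d}$. The $2\times2$ block of $T_j$ has determinant $-s^{-2}$, so \eqref{eq:braiding} says that $\kappa^{-1}\sigma_j$ is the automorphism of $\Lambda W$ induced by $T_j$. Moreover,
\[
F=\sum_{j=1}^n(K^{-1})^{\otimes(j-1)}\otimes F\otimes1^{\otimes(n-j)}
\]
acts as $\omega\mapsto f\wedge\omega$. Indeed, the $j$th term carries a factor $s^{1-j}$ and one sign for each $v_1$ to the left of position $j$.

The subspace $\Lambda^{r+1}W$ has weight $n(\alpha+1)-2(r+1)$, which equals $n\alpha+k-1$ exactly when $k=n-1-2r$. By Lemma~\ref{lem:lowest}, $\cH_{n,k,\alpha}$ is then the kernel of $\omega\mapsto f\wedge\omega$ on
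\[
\Lambda^{r+1}W=(f\wedge\Lambda^rB)\oplus\Lambda^{r+1}B,
\]
and it is zero for all other $k$. This kernel is $f\wedge\Lambda^rB\cong\Lambda^rB_{n,s}$.

The form of Lemma~\ref{lem:squier} induces an invariant form on $\Lambda^rB_{n,s}$, and multiplying the generators by a phase does not affect invariance. For the last assertion take $r=1$ and $r=n-2$. The wedge product gives $\Lambda^{n-2}B\cong B^*\otimes\Lambda^{n-1}B$, and each generator acts on the line $\Lambda^{n-1}B$ by the phase $-s^{-2}$.
\end{proof}

For density we use the following two facts about complex square matrices.
\begin{enumerate}
\item[(a)] $e^{X+Y}=\lim_{N\to\infty}(e^{X/N}e^{Y/N})^N$ \cite[Theorem 2.11]{Hall}.
\item[(b)] A matrix with no eigenvalue in $(-\infty,0]$ has exactly one logarithm whose eigenvalues lie in the strip $|\operatorname{Im}z|<\pi$ \cite[Theorem 1.31]{Higham}.
\end{enumerate}
The next lemma is classical; see \cite{Djo}.

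\begin{lemma}\label{lem:log}
Let $\cH$ be a finite-dimensional non-degenerate Hermitian space of any signature. Every $g\in\U(\cH)$ has the form $e^{iA}$ with $A$ self-adjoint.
\end{lemma}

\begin{proof}
Choose $\theta\in\R$ so that $h=e^{-i\theta}g$ has no eigenvalue in $(-\infty,0]$, and let $X$ be the logarithm of $h$ given by (b). Write $\dagger$ for the adjoint with respect to the form. The eigenvalues of $-X^\dagger$ lie in the same strip, and $e^{-X^\dagger}=(h^\dagger)^{-1}=h$. By uniqueness $X^\dagger=-X$, and we take $A=\theta-iX$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $s$ have modulus one and not be a root of unity. For every invariant form on $B_{n,s}$, the image of $\Br_n$ is dense in $\U(B_{n,s})$. Consequently, for irrational $\alpha$, $k=\pm(n-3)$, and every invariant form on $\cH_{n,k,\alpha}$, the image of $\Br_n$ is dense in $\PSU(\cH_{n,k,\alpha})$.
\end{theorem}

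\begin{proof}
Let $G\subset\U(B_{n,s})$ be the closure of the image, and set
\[
L=\{A\in\End(B_{n,s}) : A^\dagger=A\text{ and }e^{itA}\in G\text{ for all }t\in\R\}.
\]
By (a), $L$ is a real vector space. By Lemma~\ref{lem:log}, it suffices to show that $L$ contains every self-adjoint operator.

\emph{Each half-twist gives an element of $L$.} Put $\lambda=-s^{-2}$. By \eqref{eq:burau}, $\sigma_j-1$ has rank one and $\sigma_ju_j=\lambda u_j$. So $B_{n,s}$ is the direct sum of $\C u_j$ and the fixed hyperplane of $\sigma_j$. The summands are orthogonal because $\sigma_j$ is unitary and $\lambda\neq1$. Non-degeneracy then gives $\ip{u_j}{u_j}\neq0$, and the projection onto $\C u_j$ is $P=\op{u_j}{u_j}/\ip{u_j}{u_j}$. We have
\[
\sigma_j^N=1+(\lambda^N-1)P,\qquad e^{itP}=1+(e^{it}-1)P.
\]
The powers of $\lambda$ are dense in the unit circle, so $P\in L$. Since $L$ is stable under conjugation by $G$, it contains $\op{x}{x}$ for every $x$ in the $\Br_n$-orbit of $u_j$.

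\emph{These elements span.} By non-degeneracy, the operators $\op{u_b}{u_a}$ form a basis of $\End(B_{n,s})$, and taking adjoints exchanges $a$ and $b$. The space of self-adjoint operators is therefore the sum of the real subspaces
\[
S_{ab}=\bigl\{\,z\op{u_b}{u_a}+\bar z\op{u_a}{u_b} : z\in\C\,\bigr\},\qquad a\leq b.
\]
We show that $S_{ab}\subset L$ by induction on $b-a$. The case $a=b$ was just proved. For $a<b$, Lemma~\ref{lem:orbit} shows that $L$ contains
\begin{align*}
\op{x_{ab}}{x_{ab}}&=\op{u_b}{u_a}+\op{u_a}{u_b}+\cdots,\\
\op{y_{ab}}{y_{ab}}&=s^{2(b-a)}\op{u_b}{u_a}+\bar s^{\,2(b-a)}\op{u_a}{u_b}+\cdots.
\end{align*}
In each line the omitted part lies in the sum of the $S_{jl}$ with $l-j<b-a$, and hence in $L$. Since $s$ is not a root of unity, $s^{2(b-a)}$ is not real. Thus $1$ and $s^{2(b-a)}$ span $\C$ over $\R$, and $S_{ab}\subset L$.

This proves $G=\U(B_{n,s})$. The second assertion follows from the first, applied to $s=iq^\alpha$ and to $\bar s$, because the phases in Proposition~\ref{prop:iso} change neither the invariant forms nor the projective image.
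\end{proof}

The theorem of the introduction is now proved. We end with three remarks on its statement.

\begin{remark}
Two invariant forms on $B_{n,s}$ differ by an operator commuting with $\Br_n$. By Theorem~\ref{thm:main}, this operator commutes with every self-adjoint operator, so it is a scalar, necessarily real. After rescaling the isomorphism of Proposition~\ref{prop:iso}, the TQFT pairing on $\cH_{n,n-3,\alpha}$ is therefore Squier's form up to sign, as found by computation in \cite{GLPS}.
\end{remark}

\begin{remark}
The normalization by $\kappa$ matters for density in the full unitary group. On $\cH_{3,0,\alpha}$ each $\sigma_j$ has determinant $-\kappa^2s^{-2}=q^{\alpha^2+1}$, which is a root of unity for $\alpha=\sqrt2$. So the closure of the unnormalized image need not be all of $\U(\cH_{n,k,\alpha})$, although the proof in \cite{GLPS} passes through this assertion. The projective statement is unaffected.
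\end{remark}

\begin{remark}
The restriction on $k$ is necessary. For $k=\pm(n-1)$ the space $\cH=\cH_{n,k,\alpha}$ is a line. In the remaining cases $\cH\cong\Lambda^rB_{n,s}$ with $2\leq r\leq n-3$, and the decomposable vectors form a proper non-zero algebraic cone. Its stabilizer is a proper complex algebraic subgroup of $\GL(\cH)$ containing the scalars and the image of $\Br_n$. It cannot contain $\U(\cH)$, since $\mathfrak u(\cH)$ spans $\End(\cH)$ over $\C$. Hence the projective image is not dense.
\end{remark}

\end{document}
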